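\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
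\newtheorem*{rmks}{Remarks}

\begin{document}
\title{Euler characteristics and Akashi series of small Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a compact $p$-adic Lie group with no element of order $p$, and let $M$ be a finitely generated module over its Iwasawa algebra $\Zp G$. When every $H_i(G,M)$ is finite, $M$ has a well-defined Euler characteristic
\[ \chi(G,M)=\prod_{i\geqslant 0}|H_i(G,M)|^{(-1)^i}. \]
A closed normal subgroup $H$ with $G/H\cong\Zp$ gives a finer invariant, the Akashi series $Ak_H(M)$ of \cite{CSS,CFKSV}. We ask how small the canonical dimension $d_G(M)$ must be to force these invariants to be trivial. Our starting point is the following result of Wadsley.

\begin{thm}[\cite{W}] If $G$ is finite-by-nilpotent and $M$ is pseudo-null, that is $d_G(M)<\dim G$, then $\chi(G,M)$ and $Ak_H(M)$ equal $1$ whenever they are well-defined.
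\end{thm}

Let $\mathfrak g$ be the Lie algebra of $G$, let $\mathfrak g^0(g)$ be the generalised $1$-eigenspace of $g\in G$ on $\mathfrak g$, and put
\[ r(G)=\min_{g\in G}\dim\mathfrak g^0(g). \]
Finite-by-nilpotent groups have $r(G)=\dim G$. Wadsley proposed two statements for arbitrary groups, of which the second implies the first.

\begin{conj}[\cite{W}] A well-defined Euler characteristic $\chi(G,M)$ equals $1$ provided that
\begin{enumerate}
\item $d_G(M)<\dim C_G(g)$ for all $g\in G$; or merely that
\item $d_G(M)<r(G)$.
\end{enumerate}
\end{conj}

Our main theorem proves the stronger conjecture, in its Akashi series form, in two settings. As in \cite{CFKSV}, let $\mathfrak M_H(G)$ be the category of finitely generated $\Zp G$-modules whose largest $p$-torsion-free quotient is finitely generated over $\Zp H$.

\begin{thmA} Let $G$ be a compact $p$-adic Lie group with no element of order $p$, let $H$ be a closed normal subgroup with $G/H\cong\Zp$, and let $M$ be a finitely generated $\Zp G$-module with $d_G(M)<r(G)$. Suppose that either
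\begin{enumerate}
\item $M$ lies in $\mathfrak M_H(G)$; or
\item $G$ has a closed normal finite-by-nilpotent subgroup $N$ with $G/N\cong\Zp^e$ for some $e$, and $Ak_H(M)$ is well-defined.
\end{enumerate}
Then $Ak_H(M)=1$. In particular $\chi(G,M)=1$ if it is well-defined.
\end{thmA}

Part (1) places no condition on the structure of $H$. Part (2) contains Wadsley's theorem, and proves both conjectures for all modules over the groups it covers. These include every soluble uniform group. The bound $r(G)$ is sharp for every group $\Zp^n\rtimes\Zp$; see the remarks in (\ref{osc}).

Some hypothesis is needed, because both conjectures are false as stated. They fail for every $p$, for torsion-free pro-$p$ groups, and by an arbitrarily large margin.

\begin{thmB} Let $m\geqslant1$.
\begin{enumerate}
\item Let $G$ be an infinite virtually abelian compact $p$-adic Lie group with finite abelianisation and no element of order $p$. Then some $\Zp G$-module $M$ that is finitely generated over $\Zp$, and so has $d_G(M)\leqslant1$, has well-defined Euler characteristic different from $1$. There are torsion-free such groups in which every centraliser has dimension at least $m$.
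\item There are a uniform group $G$ in which every centraliser has dimension at least $m$, and a $\Zp G$-module $M$ with $d_G(M)\leqslant3$ whose Euler characteristic is well-defined and different from $1$.
\end{enumerate}
\end{thmB}

In \cite[\S4.3]{W} several partial converses to Wadsley's theorem are proved, and a family of four-dimensional soluble groups is singled out to which those arguments do not apply. We show that for these groups the converse fails.

\begin{thmC} Let $H$ be a three-dimensional Heisenberg pro-$p$ group with centre $Z$, and let $G=H\rtimes\Zp$. Suppose that a generator of $\Zp$ centralises $Z$ and acts on $(H/Z)\otimes\Qp$ irreducibly and with infinite order. Then $G$ is not virtually nilpotent, but for every pseudo-null $\Zp G$-module $M$ both $\chi(G,M)$ and $Ak_H(M)$ equal $1$ whenever they are well-defined.
\end{thmC}

Besides \cite{W}, the closest earlier results concern two special kinds of module. For $p$-torsion modules the conjectures follow from a theorem of Ardakov and Wadsley \cite{AW}, which extends Serre's work on finite modules \cite{Ser}. We use this theorem. For modules finitely generated over $\Zp$ whose Lie algebra homology vanishes, Totaro \cite{Tot} proved that sufficiently small open subgroups have trivial Euler characteristic if all centralisers in $\mathfrak g$ have dimension at least $2$. Akashi series of modules of finite $\Zp$-rank are treated under further hypotheses in \cite{CSS,Zer}. The later papers \cite{Lim,JS} address the existence of Euler characteristics. We know of no earlier resolution of either conjecture.

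To prove Theorem A we first remove a nilpotent normal subgroup by a Hilbert series argument, which suffices for part (2). For part (1) we are left with a reductive group. There a non-trivial Akashi series produces a non-zero bounded $p$-adic measure, and boundedness forces the homology of deep open subgroups to grow faster than $d_G(M)$ allows. Theorem A is proved in sections 3 and 4, Theorem B in section 5, and Theorem C in section 6.

\subsection{Acknowledgments}
Several ideas are borrowed. Reading an Euler characteristic from a Hilbert series at $t=1$ is the method of \cite{AW}. The measure in (\ref{lower}) is a Hattori--Stallings trace, and the estimate for character degrees there comes from the orbit method of Kirillov and Howe. Bounding the growth of homology by canonical dimension goes back to Harris and to Calegari and Emerton. The construction in (\ref{maps}) is modelled on Quillen's plus construction, on Thomason's localisation theorem, and on the way Roberts and Srinivas replace complexes by modules. The first reduction in (\ref{osc}) is that of \cite[\S4.2]{W}.

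\section{Preliminaries}

\subsection{Notation}
We write $\Zp G$ and $\Fp G$ for completed group algebras, and $\Gamma$ for a group isomorphic to $\Zp$. Modules are finitely generated left modules. A \emph{lattice} is a $\Zp G$-module that is free of finite rank over $\Zp$. For a lattice or representation $W$, we write $W^0(g)$ for the generalised $1$-eigenspace of $g$ on $W\otimes\Qp$. The ring $R(G)$ is the Grothendieck ring of finite dimensional continuous $\Qp$-representations of $G$, tensored with $\mathbb Q$. We identify its elements with their characters.

We call a uniform group $U$ \emph{small} if $[U,U]\subseteq U^{p^2}$. If $J$ is the maximal ideal of $\Zp U$, then $\gr_J\Zp U$ is a polynomial ring $\Fp[Y_0,\ldots,Y_{\dim U}]$, where $Y_0$ is the symbol of $p$; see \cite{Ven}.

\subsection{Canonical dimension}\label{can}
Recall that $d_G(M)=\dim G+1-j_{\Zp G}(M)$, where $j_R(M)$ is the least $j$ with $\Ext^j_R(M,R)\neq0$. We use the following known facts.

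\begin{lem}\hfill
\begin{enumerate}
\item $d_G$ is unchanged by inflation and by restriction to open subgroups. The dimension of an extension is the larger of the dimensions of its ends. In a descending chain of submodules of $M\neq0$, only finitely many factors have dimension $d_G(M)$. In particular the cokernel of an injective endomorphism of $M$ has smaller dimension than $M$.
\item If $R$ is a complete filtered ring and $\gr R$ is Noetherian and Auslander regular, then so is $R$, and $j_R(M)=j_{\gr R}(\gr M)$ for every good filtration on $M$.
\item If $G/H\cong\Gamma$ and $M$ is finitely generated over $\Zp H$, then $d_H(M)=d_G(M)$.
\end{enumerate}
\end{lem}

\begin{proof} See \cite[\S5]{AB} and \cite[\S4]{Lev} for (1), \cite[Chapter III]{LvO} for (2), which is due to Bj\"ork, and \cite{SV} for (3).
\end{proof}

\subsection{Akashi series}\label{Ak}
Suppose that $G/H\cong\Gamma$. If each $H_i(H,M)$ is a torsion $\Zp\Gamma$-module, with characteristic element $f_i$, then $Ak_H(M)$ is \emph{well-defined} and equals $\prod f_i^{(-1)^i}$ modulo units of $\Zp\Gamma$. It is multiplicative in short exact sequences. If $\chi(G,M)$ is well-defined then so is $Ak_H(M)$, and $\chi(G,M)=|\epsilon(Ak_H(M))|_p^{-1}$, where $\epsilon$ is the augmentation \cite[\S2.8]{W}.

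\begin{thm}[{\cite[Theorem A]{AW}}] Suppose that $G$ has no element of order $p$, that $M$ is killed by a power of $p$, and that $d_G(M)<\dim C_G(g)$ for all $g$ of finite order. Then $\chi(G,M)=1$.
\end{thm}

For such a module $Ak_H(M)$ is a power of $p$, so it too equals $1$.

\subsection{Semisimple Lie algebras}\label{lie}
\begin{lem} Let $\mathfrak s\neq0$ be a semisimple $\Qp$-Lie algebra, and let $\rk\mathfrak s$ be its rank over $\overline{\mathbb Q}_p$.
\begin{enumerate}
\item Every automorphism of $\mathfrak s$ has $1$ as an eigenvalue.
\item On a dense open subset of each component of $\Aut(\mathfrak s)$, this eigenvalue has multiplicity at most $\rk\mathfrak s$.
\item If $\mathfrak s$ is simple and $0\neq\eta\in\mathfrak s^*$, then the form $\eta([-,-])$ has rank at least $2\rk\mathfrak s$.
\end{enumerate}
\end{lem}

\begin{proof} Extend scalars to $\overline{\mathbb Q}_p$. By \cite[7.2]{St}, an automorphism stabilises some Borel subalgebra $\mathfrak b$. It then permutes the simple roots, which form a basis of $(\mathfrak b/[\mathfrak b,\mathfrak b])^*$. This gives (1).

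Each component contains a diagram automorphism. Its product with $2\rho^\vee(c)$, for $c$ not a root of unity, has no eigenvalue $1$ on the sum of the root spaces. This gives (2).

In (3), Galois conjugacy shows that $\eta$ is non-zero on every absolutely simple factor. A non-zero coadjoint orbit of a simple Lie algebra has dimension at least that of the minimal nilpotent orbit. This is $2h^\vee-2$, and the dual Coxeter number $h^\vee$ exceeds the rank.
\end{proof}

\subsection{Growth of Koszul homology}\label{koszul}
\begin{lem} Let $B$ be a finitely generated $\Fp[x_1,\ldots,x_m]$-module of Krull dimension at most $\delta$. For $1\leqslant a_i\leqslant a$, the Koszul homology $H_*(x_1^{a_1},\ldots,x_m^{a_m};B)$ has total dimension $O(a^\delta)$.
\end{lem}

\begin{proof} We use induction on $m$, and may suppose that $B$ is the quotient by a prime ideal. If every $x_i$ kills $B$, the dimension is $2^m$. Otherwise some variable, say $x_1$, acts injectively. The homology is then that of $B/x_1^{a_1}B$ with respect to the remaining powers. This module has $a_1$ layers isomorphic to $B/x_1B$, which has dimension at most $\delta-1$.
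\end{proof}

\section{Factoring out a nilpotent normal subgroup}

In this section $G$ is any compact $p$-adic Lie group, $N$ is a closed normal subgroup that is torsion-free, nilpotent and pro-$p$, and $Q=G/N$. We fix a $\Zp G$-module $M$.

\subsection{A graded module of the same dimension}\label{graded}
Choose a central series $N=N_1\supset N_2\supset\cdots$ of closed normal subgroups of $G$ with torsion-free factors $V_j=N_j/N_{j+1}$. Regard $V=\bigoplus V_j$ as a graded $\Zp Q$-lattice with $V_j$ in degree $3^j$. Let $I_k\subseteq\Zp N$ be the closed span of the products $(n_1-1)\cdots(n_l-1)$ with $n_i\in N_{j_i}$ and $\sum3^{j_i}\geqslant k$. These are $G$-stable ideals that tend to zero. Put
\[ \cR=\bigoplus_{k\geqslant0}I_k\Zp G/I_{k+1}\Zp G,\qquad \cM=\bigoplus_{k\geqslant0}\cM_k,\quad \cM_k=I_kM/I_{k+1}M. \]

Let $U$ be any small open subgroup of $Q$ acting trivially on $V/p^2V$, and let $J$ be the maximal ideal of $\Zp U$. For a graded $\cR$-module $\cB$, write $\gr\cB=\bigoplus_k\gr_J\cB_k$.

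\begin{lem}\hfill
\begin{enumerate}
\item $\cR=\Sym(V)\otimes\Zp Q$, with $qv=q(v)q$ for $q\in Q$ and $v\in V$.
\item $\gr\cM$ is finitely generated, of Krull dimension $d_G(M)$, over the polynomial ring $\Fp[X,Y]=\Sym(V/pV)\otimes\gr_J\Zp U$.
\item If $\cM'$ is the largest $p$-torsion-free quotient of $\cM$, then $\gr(\cM'/p\cM')$ has Krull dimension at most $d_G(M)-1$.
\end{enumerate}
\end{lem}

\begin{proof} For $a\in N_i$ and $b\in N_j$, the element $ab-ba$ lies in $I_k$ with $k=3^{\max(i,j)+1}>3^i+3^j$. So $n\mapsto n-1$ induces a surjection $\Sym(V)\to\bigoplus I_k/I_{k+1}$. Lift bases of the $V_j$ to elements $n_i$ of $N$. By surjectivity and completeness, $I_k$ is the closed span of the ordered monomials in the $n_i-1$ of degree at least $k$. The ordered monomials form a topological basis of $\Zp N$, so the surjection is injective. Part (1) follows.

For the rest, replace $G$ by the preimage of $U$. The ring $\widehat\cR=\prod\cR_k$ is complete for the filtration whose $n$th term is $\prod_kJ^{n-k}\cR_k$, where non-positive powers of $J$ mean $\Zp U$. Its associated graded ring is $\Fp[X,Y]$, because $U$ acts trivially on $V/p^2V$. By Lemma \ref{can}(2), $\widehat\cR$ is Noetherian and Auslander regular. Moreover, for finitely generated $\cB$ the grade of $\widehat\cB=\prod\cB_k$ is the codimension of $\gr\cB$.

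Graded one-sided ideals of $\cR$ are determined by their completions, so $\cR$ is Noetherian. On finitely generated graded modules, $\cB\mapsto\widehat\cB=\widehat\cR\otimes_\cR\cB$ is exact and faithful, and takes $\Ext^j_\cR(\cB,\cR)$ to $\Ext^j_{\widehat\cR}(\widehat\cB,\widehat\cR)$. Auslander regularity of a Noetherian graded ring can be tested on graded modules, by a theorem of Ekstr\"om \cite[\S3]{Lev}. So $\cR$ is Auslander regular, and Lemma \ref{can}(2) gives
\[ j_{\Zp G}(M)=j_\cR(\cM)=j_{\widehat\cR}(\widehat\cM). \]
This proves (2), since $\Fp[X,Y]$ has $\dim G+1$ variables. Part (3) holds because over $\widehat\cR$, as over any Auslander regular ring, the cokernel of an injective endomorphism of a non-zero module has larger grade.
\end{proof}

\subsection{The Hilbert series}\label{hilb}
Let $\cC$ be a Serre subcategory of the $\Zp Q$-modules that contains $M_N$ and is stable under tensoring with lattices. It contains each $\cM_k$, since this is a quotient of $\Sym(V)_k\otimes M_N$. Let $B\mapsto[B]$ be an additive function from $\cC$ to an $R(Q)$-module $\mathcal K$, such that $[W\otimes B]=[W][B]$ for lattices $W$. Define $\lambda(t)\in R(Q)[t]$ by
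\[ \lambda(t)=\prod_j\sum_i(-t^{3^j})^i[\textstyle\bigwedge^iV_j]. \]

\begin{prop} Each $H_i(N,M)$ lies in $\cC$. The series $P(t)=\lambda(t)\sum_k[\cM_k]t^k$ is a polynomial, and $P(1)=\sum_i(-1)^i[H_i(N,M)]$.
\end{prop}

\begin{proof} The graded $\Zp Q$-module $\Tor^\cR_*(\Zp Q,\cM)$ is the homology of the Koszul complex $\bigwedge^\bullet V\otimes\cM$. So its graded pieces lie in $\cC$, and their alternating sum in degree $k$ is the coefficient of $t^k$ in $P(t)$. It is finitely generated over $\Zp Q$, so $P(t)$ is a polynomial.

Lift a graded free resolution of $\cM$ to a filtered free resolution $F_\bullet$ of $M$. The complex $\Zp Q\otimes_{\Zp G}F_\bullet$ computes $H_*(N,M)$, and each of its terms has a finite filtration. The resulting spectral sequence starts from $\Tor_*^\cR(\Zp Q,\cM)$, which gives the remaining claims.
\end{proof}

\begin{cor} Let $\varepsilon\in R(Q)$ and $s\geqslant0$ be such that $\dim V^0(g)\geqslant s$ whenever $\varepsilon(g)\neq0$. There are a constant $C$ and a finite set of lattices $W$ such that, for every integer $l>\deg P$ and every seminorm on the $\mathbb Q$-vector space $\mathcal K$,
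\[ l^s\,\|\varepsilon P(1)\|\leqslant C\sum_W\sum_{k\leqslant(s+1)l}\|[W\otimes\cM_k]\|. \]
\end{cor}

\begin{proof} The value of $\lambda(t)$ at $g$ is $\prod_j\det(1-t^{3^j}g\,|\,V_j)$. Hence $\varepsilon\lambda(t)=(1-t)^sq(t)$ for some $q(t)\in R(Q)[t]$, since the remainder on division vanishes at every $g$. Thus
\[ q(t)\sum_l\Big(\sum_{k\leqslant l}[\cM_k]\Big)t^l=\frac{\varepsilon P(t)}{(1-t)^{s+1}}. \]
Let $f(l)$ be the coefficient of $t^l$. The right side shows that, for $l>\deg P$, it is a polynomial in $l$ of degree at most $s$ in which $l^s$ has coefficient $\varepsilon P(1)/s!$. Therefore
\[ l^s\varepsilon P(1)=\sum_{i=0}^s(-1)^{s-i}\binom si f((i+1)l). \]
Now compute $f$ from the left side, writing the coefficients of $q(t)$ as rational combinations of lattices.
\end{proof}

\section{Triviality of Akashi series for modules of small dimension}

\subsection{The nilpotent-by-abelian case}\label{soluble}

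\begin{proof}[Proof of Theorem A(2)]
Replacing $N$ by $N\cap H$, we may suppose that $N\subseteq H$. By \cite[Lemmas 2.2 and 4.1]{W}, taking coinvariants for the largest finite normal subgroup of $N$ preserves the Akashi series, does not increase dimension, and makes $N$ torsion-free, nilpotent and pro-$p$. It does not change $r(G)$. So section 3 applies, with $Q\cong\Zp^e$.

Let $\mathfrak p=\ker(\Zp Q\to\Zp\Gamma)$. By hypothesis, the perfect complex $\Zp Q\otimes^{\mathbb L}_{\Zp G}M$ becomes acyclic over the residue field of $\mathfrak p$. By Nakayama's lemma, $H_i(N,M)_{\mathfrak p}=0$ for all $i$. If $B_{\mathfrak p}=0$, then $Ak_{H/N}(B)$ is the image in $\Zp\Gamma$ of the characteristic element of $B$. Indeed this is clear for $B=\Zp Q/(f)$, and for pseudo-null $B$ it is the abelian case of Wadsley's theorem. By the Hochschild--Serre spectral sequence, it is therefore enough to show that the divisors of the $H_i(N,M)$ have alternating sum zero.

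Take $\cC$ to be the torsion $\Zp Q$-modules, $\mathcal K$ the group of divisors with rational coefficients, and $[B]$ the divisor of $B$. Tensoring with a lattice is exact and preserves pseudo-nullity, so it acts on $\mathcal K$. Commensurable lattices act in the same way, because $Q$ is pro-$p$ and the kernel and cokernel of $p$ on $B$ have the same divisor. So $\mathcal K$ is an $R(Q)$-module. Let the norm of a divisor be the sum of the absolute values of its coefficients. Apply Corollary \ref{hilb} with $\varepsilon=1$ and $s=r(G)-e$, and choose $U$ in (\ref{graded}) to act trivially on each $W/p^2W$ as well.

For a torsion $\Fp[Y]$-module $B$, let $\ell(B)$ be the sum of its lengths at primes of height one. Filter $W\otimes\cM_k$ by the $W\otimes J^i\cM_k$. A chain of submodules with $e$-dimensional factors gives such a chain in the associated graded module. Hence
\[ \|[W\otimes\cM_k]\|\leqslant\rk W\cdot\ell(\gr_J\cM_k). \]
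Filter $\gr\cM$ by shifts of graded domains $\Fp[X,Y]/\mathfrak P$. Such a factor contributes to $\ell$ only if $\mathfrak q=\mathfrak P\cap\Fp[Y]$ has height one. Its contribution is then the Hilbert function of its fibre over the residue field of $\mathfrak q$. By Lemma \ref{graded}(2), this fibre has Krull dimension at most $d_G(M)-e$. We obtain
\[ l^{\,r(G)-e}\,\|P(1)\|=O(l^{\,d_G(M)-e})\quad\text{as }l\to\infty, \]
and so $P(1)=0$.
\end{proof}

\subsection{A lower bound for the homology of reductive groups}\label{lower}

\begin{lem} Let $S$ be a small uniform group with simple Lie algebra $\mathfrak s$. There is $c>0$ such that, for all $n\geqslant2$, every representation of $S/S^{p^n}$ over $\overline{\mathbb Q}_p$ that is non-trivial on $S^{p^{n-1}}$ has dimension at least $c\,p^{n\rk\mathfrak s}$.
\end{lem}

\begin{proof} Let $L$ be the Lie lattice of $S$, and let $m=\lfloor n/2\rfloor$. The group $S^{p^{n-m}}/S^{p^n}$ is equivariantly isomorphic to $L/p^mL$. The representation contains a character of this group given by a primitive vector $\eta\in L^*$, and with it all its $S$-conjugates.

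For $y\in L$, the operator $e^{\ad y}-1$ is $\ad y$ times an automorphism of the $\Zp$-module $L$. So $\exp y$ fixes this character exactly when $\eta([y,L])\subseteq p^m\Zp$. The number of conjugates is thus the order of the image of the map $L\to L^*/p^mL^*$ defined by $\eta([-,-])$. By Lemma \ref{lie}(3) and compactness of the set of primitive vectors, this form has a minor of size $2\rk\mathfrak s$ whose valuation is bounded independently of $\eta$. So there are at least a constant times $p^{2m\rk\mathfrak s}$ conjugates.
\end{proof}

Now let $Q$ be a compact $p$-adic Lie group with a closed normal subgroup
\[ K=T\times S,\qquad S=S_1\times\cdots\times S_m. \]
Assume that the factors are small uniform groups, that $T$ is abelian and normal in $Q$, and that the $S_i$ have simple Lie algebras and are permuted by $Q$. Write $\mathfrak t$ and $\mathfrak s$ for the Lie algebras of $T$ and $S$. Put $K_{a,b}=T^{p^a}\times S^{p^b}$ and $K_n=K_{n,n}$.

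Let $\cC$ be the category of $\Zp Q$-modules that are finitely generated over $\Zp K$. Let $\mathcal K$ be the quotient of $\mathbb Q\otimes K_0(\cC)$ by the classes of $p$-torsion modules. This is an $R(Q)$-module. The formula
\[ \Theta_n[B]=\sum_i(-1)^i[H_i(K_n,B)\otimes\overline{\mathbb Q}_p] \]
assigns to each $\xi\in\mathcal K$ a rational combination $\Theta_n\xi=\sum a_\rho\rho$ of irreducible representations of $Q/K_n$. Define a seminorm by $\|\xi\|_n=\sum|a_\rho|\dim\rho$, using the archimedean absolute value.

\begin{prop} Suppose that $\xi\in\mathcal K$ and $g\in Q$ satisfy $\tr(g\,|\,\Theta_0\xi)\neq0$. Then there is $c>0$ such that, for all large $n$,
\[ \|\xi\|_n\geqslant c\,p^{n(\dim\mathfrak t^g+\rk\mathfrak s)}. \]
\end{prop}

\begin{proof} For $x\in Kg$, put $[x]_{a,b}=\{kxk^{-1}:k\in K\}K_{a,b}$. We first construct a bounded $\Qp$-valued measure $\mu$ on $Kg$ such that
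\begin{equation}\label{trace}
\tr(x\,|\,\Theta_n\xi)=|C_{K/K_n}(x)|\;\mu([x]_{n,n})\qquad\text{for all }x\in Kg,\ n\geqslant0.
\end{equation}
By linearity we may take $\xi=[B]$. Let $\sigma$ be conjugation by $g$. Lift the action of $g$ on $B$ to a $\sigma$-semilinear endomorphism of a finite free $\Zp K$-resolution. The alternating sum of its diagonal matrix entries is an element of $\Zp K$, that is, a measure on $K$. Let $\mu$ be its image under $y\mapsto y^{-1}g$. For $h,y\in K$, the trace of $k\mapsto h\sigma(k)y$ on $\Zp[K/K_n]$ is the number of $k\in K/K_n$ with $k^{-1}(hg)k\equiv y^{-1}g$. This number is $|C_{K/K_n}(hg)|$ if $y^{-1}g\in[hg]_{n,n}$, and zero otherwise. This proves (\ref{trace}).

The numbers $|\mu([x]_{a,b})|_p$ are bounded, and by hypothesis not all zero. So they attain a positive maximum, at some $x$, $a$ and $b$. Fix these $a$ and $b$, and let $n>\max(a,b,1)$. The set $[x]_{a,b}$ is a disjoint union of sets $[x']_{a,n-1}$, and by the ultrametric inequality one of them also attains the maximum. Rename that $x'$ as $x$.

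The group $Z=K_{a,n-1}/K_n$ is central in $K/K_n$. Let $Z_x$ be the subgroup of those $z\in Z$ for which $zx$ is $K$-conjugate to $x$ modulo $K_n$. Then $[x]_{a,n-1}$ is the disjoint union of the sets $[zx]_{n,n}$ for $z\in Z/Z_x$, and the elements $zx$ all have the same centraliser in $K/K_n$. For a character $\theta$ of $Z/Z_x$, formula (\ref{trace}) gives
\[ \sum_{z\in Z}\theta(z)^{-1}\tr(zx\,|\,\Theta_n\xi)=|Z_x|\,|C_{K/K_n}(x)|\sum_{z\in Z/Z_x}\theta(z)^{-1}\mu([zx]_{n,n}). \]
Since $|\theta(z)-1|_p<1$, the last sum differs from $\mu([x]_{a,n-1})$ by something of strictly smaller absolute value. So it is non-zero. Hence every character of $Z/Z_x$ occurs in $\Pi=\bigoplus_{a_\rho\neq0}\rho$.

It remains to count. Write $K$ as the product of $T$ and of the groups $S_O=\prod_{i\in O}S_i$, where $O$ runs over the orbits of $x$ on the simple factors. Both $Z$ and $Z_x$ decompose accordingly. The map $k\mapsto kxk^{-1}x^{-1}$ is a homomorphism from the preimage of $C_{K/K_{a,n-1}}(x)$ in $K/K_n$ onto $Z_x$, with kernel $C_{K/K_n}(x)$. Therefore
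\[ |Z/Z_x|=|C_{K/K_n}(x)|\big/|C_{K/K_{a,n-1}}(x)|, \]
and the same holds in each factor. If a factor has Lie lattice $L$, the logarithm identifies its centraliser at level $j$ with $(L/p^jL)^x$. Using the elementary divisors of $x-1$, we see that the order of this group is multiplied by at least $p^{\rk L^x}$ when $j$ increases by one.

So the $T$-factor of $Z/Z_x$ has order at least $p^{(n-a)\dim\mathfrak t^g}$. By Lemma \ref{lie}(1), each $S_O$-factor has a non-trivial character. This character is $x$-invariant, so it is non-trivial on $S_i^{p^{n-1}}$ for every $i\in O$. We have found at least $p^{(n-a)\dim\mathfrak t^g}$ characters of $Z$ that occur in $\Pi$ and are non-trivial on every $S_i^{p^{n-1}}$. Each of their eigenspaces contains a tensor product of representations of the $S_i$ as in the Lemma, so has dimension at least a constant times $p^{n\rk\mathfrak s}$. The denominators of the $a_\rho$ are bounded independently of $n$, and the result follows.
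\end{proof}

\subsection{Modules in $\mathfrak M_H(G)$}\label{general}

\begin{proof}[Proof of Theorem A(1)]
If $g$ has finite order then $\dim C_G(g)=\dim\mathfrak g^0(g)\geqslant r(G)$. So the $p$-torsion submodule of $M$ has trivial Akashi series by (\ref{Ak}), and we may suppose that $M$ is finitely generated over $\Zp H$.

Let $\mathfrak n$ be the largest nilpotent ideal of the Lie algebra $\mathfrak h$ of $H$. Intersecting it with the Lie lattice of an open normal uniform subgroup of $G$ gives a uniform nilpotent subgroup $N\subseteq H$ that is normal in $G$. We use the notation of section 3. We have $\mathfrak h/\mathfrak n=\mathfrak t\oplus\mathfrak s$, with $\mathfrak t$ central and $\mathfrak s$ semisimple. Every derivation of $\mathfrak h$ maps the radical into $\mathfrak n$, so $Q$ acts on $\mathfrak t$ through a finite group.

Choose a small open normal subgroup $U$ of $Q$ acting trivially on $\mathfrak t$ and on $V/p^2V$. Intersect its Lie lattice with $\mathfrak t$ and with each simple ideal of $\mathfrak s$. This gives a subgroup $K=T\times S_1\times\cdots\times S_m$ of $U$ as in (\ref{lower}), which is open in $H/N$. Take $\cC$ and $\mathcal K$ as in (\ref{lower}).

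It is enough to prove that $\Theta_0P(1)=0$. Indeed, taking coinvariants for the finite group $(H/N)/K$ and using Hochschild--Serre then shows that $\sum(-1)^i[H_i(H,M)\otimes\overline{\mathbb Q}_p]$ is zero as a virtual representation of $\Gamma$. The groups $H_i(H,M)$ are finitely generated over $\Zp$, so this says that $Ak_H(M)=1$.

Suppose instead that $\tr(g\,|\,\Theta_0P(1))\neq0$ for some $g\in Q$. For $x\in Q$, put
\[ s(x)=\min_{y\in xU}\dim V^0(y), \]
and let $s=s(g)$. The characteristic polynomials of $y\in gU$ on $V$ and on $\mathfrak s$ are given by convergent power series on the Lie lattice of $U$. Also the image of $gU$ is Zariski dense in a component of $\Aut(\mathfrak s)$. A product of non-zero such series is non-zero. So by Lemma \ref{lie}(2), some $y\in gU$ has both $\dim V^0(y)=s$ and $\dim\mathfrak s^0(y)\leqslant\rk\mathfrak s$. Adding the contributions of $\mathfrak n$, $\mathfrak t$, $\mathfrak s$ and $\mathfrak g/\mathfrak h$ gives
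\begin{equation}\label{rank}
r(G)\leqslant s+\dim\mathfrak t^g+\rk\mathfrak s+1.
\end{equation}

If $k$ is prime to $p|Q/U|$, then $y\mapsto y^k$ maps $xU$ bijectively to $x^kU$ and preserves the closed subgroup generated by $y$. So $s(x)$ depends only on the conjugacy class of the cyclic subgroup of $Q/U$ generated by $x$. By Artin's induction theorem, the characteristic function $\varepsilon$ of $\{x:s(x)=s\}$ is a rational combination of permutation characters of $Q/U$. Put $\xi=\varepsilon P(1)$. Since $K\subseteq U$, we have $\Theta_0\xi=\varepsilon\,\Theta_0P(1)$, which has non-zero trace at $g$. Proposition \ref{lower} and (\ref{rank}) now give $c>0$ with
\begin{equation}\label{low}
\|\xi\|_n\geqslant c\,p^{n(r(G)-1-s)}\quad\text{for large }n.
\end{equation}

For an upper bound, apply Lemma \ref{graded}(3) to the group $H$ and the open subgroup $K$ of $H/N$. Together with Lemma \ref{can}(3), it shows that $\cB=\cM'/p\cM'$ has $\dim\gr\cB\leqslant d_G(M)-1$. Here $Y_0$ acts as zero, and we omit it from the variables $Y$. Fix a lattice $W$. For large $n$ the group $K_n$ acts trivially on $W/pW$, and then
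\[ \|[W\otimes\cM_k]\|_n\leqslant\rk W\cdot\dim_{\Fp}H_*(K_n,\cB_k)\leqslant\rk W\cdot\dim_{\Fp}H_*(Y^{p^n};\gr_J\cB_k). \]
The first inequality is reduction modulo $p$. The second comes from a filtered free resolution of $\cB_k$ over $\Fp K$, since $\gr\Fp[K/K_n]=\Fp[Y]/(Y_i^{p^n})$.

Put $l=(s+1)p^n$. In degrees $k\leqslant l$, the Koszul complex of $\gr\cB$ on the $Y_i^{p^n}$ is unchanged by adjoining the elements $X_j^{l+1}$. So Lemma \ref{koszul} gives
\[ \sum_{k\leqslant(s+1)p^n}\|[W\otimes\cM_k]\|_n=O(p^{n(d_G(M)-1)}). \]
By Corollary \ref{hilb}, $\|\xi\|_n=O(p^{n(d_G(M)-1-s)})$. Since $d_G(M)<r(G)$, this contradicts (\ref{low}).
\end{proof}

\section{Small modules with non-trivial Euler characteristic}

\subsection{Equivariant modules over a symmetric algebra}\label{null}
Let $(\mathbf F,V)$ be one of the following:
\begin{enumerate}
\item a finite group $\mathbf F$ and a finite dimensional $\Qp$-representation $V\neq0$ with $V^{\mathbf F}=0$;
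\item the algebraic group $\mathbf F=SL_2$ over $\Qp$, with $V=\mathfrak{sl}_2^{\,m}$.
\end{enumerate}
Put $S=\Sym(V)$ and $n=\dim V$. In this subsection and the next, a \emph{module} is a finitely generated graded $S$-module with a compatible algebraic action of $\mathbf F$, and maps respect all this structure. Representations of $\mathbf F$ are semisimple, so the modules $S\otimes W$ are projective. For a bounded complex $X$, put
\[ h_i(X)=\Tor_i^S(\Qp,X)^{\mathbf F}. \]
Call $X$ \emph{null} if $h_*(X)=0$.

\begin{lem} Let $W$ be a finite dimensional representation with $W^{\mathbf F}=0$, and let $b\geqslant1$. There is a graded $\mathbf F$-stable ideal $\mathfrak a\subseteq S_{\geqslant b}$ of finite codimension such that $(S/\mathfrak a)\otimes W$ is null.
\end{lem}

\begin{proof} If $\mathbf F$ is finite, let $\mathfrak a$ be generated by a homogeneous system of parameters consisting of invariants of degree at least $b$. The Koszul resolution shows that $\mathbf F$ acts trivially on $\Tor_*^S(\Qp,S/\mathfrak a)$.

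In the second case, first let $m=1$. Then $S=\Qp[q]\otimes\bigoplus_jV(2j)$, where $q$ is the quadratic invariant and the irreducible representation $V(2j)$ of highest weight $2j$ lies in degree $j$. For $l>2b$, put $B_l=S/(q^b,S_{\geqslant l})$. In internal degrees less than $l$, the module $\Tor^S_*(\Qp,B_l)$ agrees with $\Tor^S_*(\Qp,S/(q^b))$, so has trivial action. In the other degrees it is a subquotient of $\bigwedge^\bullet V$ tensored with the pieces of $B_l$ of degrees $l-3$, $l-2$ and $l-1$. Its highest weights there lie between $2l-4b-8$ and $2l$.

For general $m$, take $S/\mathfrak a=B_{l_1}\otimes\cdots\otimes B_{l_m}$. By the K\"unneth and Clebsch--Gordan formulae, a non-trivial constituent of its $\Tor$ has highest weight at least $2l_i-4b-8-\sum_{j<i}2l_j$ for some $i$. Choose the $l_i$ so that all these numbers exceed the weights of $W$.
\end{proof}

\subsection{A pair of maps}\label{maps}

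\begin{prop} There are finite dimensional modules $E'$ and $E$, and maps $\alpha,\beta\colon E'\to E$, such that
\begin{enumerate}
\item $h_*(\alpha)$ is bijective, and $h_*(\alpha)^{-1}h_*(\beta)$ is an idempotent of rank one;
\item $\alpha+c\beta$ is surjective for all $c\neq-1$.
\end{enumerate}
\end{prop}

\begin{proof} We first obtain (1) for complexes. Build a complex $X=[X_{n+1}\to\cdots\to X_0]$ with $X_0=S$ as follows. Given $X_i$, let $X_{i+1}=S\otimes W_{i+1}$, with $W_{i+1}^{\mathbf F}=0$, map onto the submodule generated by the non-trivial isotypic components of the cycles in $X_i$. Then $h_*(X)$ is $\Qp$, placed in degree $0$. For $i\leqslant n$, the group $\mathbf F$ acts trivially on $H_i(X)$. As $V^{\mathbf F}=0$, these homology modules are killed by $V$. So they vanish in all internal degrees at least $b$, for some $b\geqslant1$.

Use Lemma \ref{null} to choose $D=S/\mathfrak a$ with $\mathfrak a\subseteq S_{\geqslant b}$ and every $D\otimes W_i$ null. Then the inclusion
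\[ \alpha_0\colon D\to D\otimes_SX \]
is bijective on $h_*$. The minimal resolution of $D$ has length $n$, and its terms after the zeroth are generated in degrees at least $b$. So there is no obstruction to extending the identity of $S$ to a chain map from this resolution to $X$. In the derived category this gives
\[ \beta_0\colon D\to X\to D\otimes_SX. \]
The map $\beta_0$ agrees with $\alpha_0$ on $h_0(D)=\Qp$. It vanishes on $h_i(D)$ for $i>0$, because it factors through $X$.

Apply the duality $\mathbb R\!\Hom_S(-,S)[n]$. It preserves finite dimensional modules and replaces $h_i$ by the dual of $h_{n-i}$. We obtain maps $\alpha,\beta\colon Y\to E$ satisfying (1). Here $E$ is a finite dimensional module, and $Y$ is a bounded complex with finite dimensional homology in homological degrees at most $0$.

We next replace $Y$ by a module. Suppose that its lowest non-zero homology is $H_i(Y)$, with $i<0$. Then $h_0(H_i(Y))=h_i(Y)\cong h_i(E)=0$. So $H_i(Y)$ is generated by a graded subrepresentation $W$ with $W^{\mathbf F}=0$. Choose a null module $P=(S/\mathfrak a')\otimes W$ such that $\mathfrak a'\otimes W$ lies in higher internal degrees than $H_*(Y)$ and $E$. No homological shift of $\mathfrak a'\otimes W$ has a non-zero map to $Y$ or to $E$. Hence
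\[ \Hom(P[i],Y)=\Hom(S\otimes W,H_i(Y))\quad\text{and}\quad\Hom(P[i],E)=0. \]
So there is a map $P[i]\to Y$ that is surjective on $H_i$, and both $\alpha$ and $\beta$ factor through its cone. The cone has the same $h_*$ as $Y$, and its homology lies in degrees $i+1,\ldots,0$. After finitely many such steps we reach a module $E'$ satisfying (1).

Finally, choose a finite dimensional null module mapping onto the submodule of $E$ generated by the non-trivial isotypic components. Add it to $E'$, extending $\alpha$ by this map and $\beta$ by zero. For $c\neq-1$, the cokernel of $\alpha+c\beta$ now has trivial $\mathbf F$-action and zero $h_0$. So it vanishes.
\end{proof}

\subsection{Passing to groups}\label{cones}
Let $v\in V$ act on a finite dimensional module $E$ by $\exp v$. Then $E$ is a representation of $V\rtimes\mathbf F(\Qp)$. Let $A$ be a full lattice in $V$. The exponential identifies the completions of $\Zp A[1/p]$ and of $S$ at their augmentation ideals. By flatness of completion, there is a natural isomorphism
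\begin{equation}\label{tor}
H_i(A,E)\cong\Tor_i^S(\Qp,E),
\end{equation}
equivariant for the normaliser of $A$. Here the homology of a representation means that of a stable lattice, with $p$ inverted.

\begin{lem} Let $G$ have no element of order $p$. Let $f_0,f\colon X'\to X$ be maps in the bounded derived category of $\Zp G$-modules that are bijective on $H_*(G,-)[1/p]$. Let $\delta$ be the alternating product of the determinants of $f_0^{-1}f$ on these spaces. Then
\[ \chi(G,\cone f)=|\delta|_p^{-1}\chi(G,\cone f_0). \]
\end{lem}

\begin{proof} Let $\phi\colon B'\to B$ be a map of finitely generated $\Zp$-modules with finite kernel and cokernel. The ratio of the orders of its cokernel and kernel is $|\det\phi|_p^{-1}|B_{\mathrm{tors}}|/|B'_{\mathrm{tors}}|$. Apply this to the long exact sequence of each cone.
\end{proof}

\subsection{Virtually abelian groups}\label{virt}

\begin{proof}[Proof of Theorem B(1)]
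Let $A\cong\Zp^n$ be an open normal subgroup of $G$, and put $\mathbf F=G/A$ and $V=A\otimes\Qp$. The abelianisation of $G$ is finite, so $V^{\mathbf F}=0$. Since $H^2(\mathbf F,V)=0$, the group $G$ embeds in $V\rtimes\mathbf F$. By (\ref{tor}), $H_*(G,-)=h_*(-)$ on finite dimensional modules.

Take $\alpha,\beta\colon E'\to E$ from Proposition \ref{maps}, and choose $G$-stable lattices $\cE'$ and $\cE$ for which both maps are integral. For $c\in\{0,p-1\}$, the map $f_c=\alpha+c\beta\colon\cE'\to\cE$ has finite cokernel and is bijective on rational homology. So its kernel and cokernel have well-defined Euler characteristics. By Lemma \ref{cones}, the Euler characteristics of the two cones differ by a factor $p^{\pm1}$. Hence one of these four modules has Euler characteristic different from $1$.

To find torsion-free examples, let $\mathbf F=C_p\times C_p$. For each subgroup $C$ of order $p$, let $A_C=\Zp[\zeta_p]$, with a generator of $\mathbf F/C$ acting by $\zeta_p$. Then $H^1(C,A_C)=0$ and $H^2(C,A_C)=A_C/pA_C$. Since $C$ has a complement in $\mathbf F$, the Hochschild--Serre spectral sequence shows that $H^2(\mathbf F,A_C)$ maps onto $(A_C/pA_C)^{\mathbf F}\neq0$. So some extension $G_1$ of $\mathbf F$ by $\bigoplus_CA_C$ splits over no subgroup of order $p$. This group is torsion-free and has finite abelianisation. Its centralisers are infinite, so those of $G_1^m$ have dimension at least $m$.
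\end{proof}

\subsection{Uniform groups}\label{unif}

\begin{proof}[Proof of Theorem B(2)]
Let $\Sigma$ be the principal congruence subgroup of level $p^2$ in $SL_2(\Zp)$. Put $A=\mathfrak{sl}_2(\Zp)^m$ and $G=A\rtimes\Sigma$. Then $G$ is uniform, and each of its elements centralises a subgroup of $A$ of rank at least $m$. Take $\alpha,\beta\colon E'\to E$ from Proposition \ref{maps} for $\mathbf F=SL_2$, with lattices $\cE'$ and $\cE$ as above. In this proof all homology has $p$ inverted.

By Lazard \cite[V.2.4, V.2.5]{Laz}, $\Sigma$ is an orientable Poincar\'e duality group of dimension $3$ whose rational cohomology is computed by its Lie algebra. So $H_*(\Sigma,\Qp)$ is one-dimensional in degrees $0$ and $3$ and zero otherwise, and $H_*(\Sigma,\rho)=0$ for every non-trivial irreducible algebraic representation $\rho$.

Let $\Xi$ consist of the adjoint representation and the non-trivial constituents of $\Tor_*^S(\Qp,E'\oplus E)$. By the Chinese remainder theorem, the augmentation ideal $I$ of $\Lambda=\Zp\Sigma$ contains an element $f$ acting invertibly on every member of $\Xi$, viewed as a right module. Put
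\[ B=\Lambda/\Lambda f,\qquad B'=I/\Lambda f. \]
As $f\neq0$, both modules have dimension at most $3$. We compute their homology from the resolution $0\to\Lambda\to\Lambda\to B\to0$ and the sequence $0\to B'\to B\to\Zp\to0$. For $\rho\in\Xi$, both $\rho\otimes B$ and $\rho\otimes B'$ have zero homology. The non-zero homology groups of $B$ and $B'$ themselves are the one-dimensional spaces
\[ H_0(\Sigma,B),\quad H_1(\Sigma,B),\quad H_1(\Sigma,B')\cong H_1(\Sigma,B),\quad H_2(\Sigma,B')\cong H_3(\Sigma,\Qp). \]
So a class in $\Ext^1_\Lambda(B',B)$ has two connecting maps, $\partial_i\colon H_i(\Sigma,B')\to H_{i-1}(\Sigma,B)$ for $i=1,2$.

The extension $\Lambda/\Lambda f^2$ of $B$ by $B$ has bijective connecting map $H_1\to H_0$. Its restriction $b\in\Ext^1_\Lambda(B',B)$ therefore has $\partial_1\neq0$. It has $\partial_2=0$, since $H_2(\Sigma,B)=0$. By Poincar\'e duality, some class in $\Ext^2_\Lambda(\Zp,B)$ induces a bijection $H_3(\Sigma,\Qp)\to H_1(\Sigma,B)$. Since $\Ext^2_\Lambda(B,B)=0$, it comes from a class $a\in\Ext^1_\Lambda(B',B)$, which has $\partial_2\neq0$. After adding a multiple of $b$ to $a$ and rescaling both, we may suppose that $a$ and $b$ have the same $\partial_1$. Then $a,b\colon B'\to B[1]$ are such that $a$ is bijective on $H_*(\Sigma,-)$ and $a^{-1}b$ is an idempotent of rank one there.

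For $c\in\{0,p-1\}$, consider
\[ f_c=\alpha\otimes a+c\,\beta\otimes b\colon\cE'\otimes B'\to\cE\otimes B[1]. \]
For a complex $C$ of $\Lambda$-modules, filter the $A$-homology complex of $\cE$ by its truncations. With (\ref{tor}), this gives a spectral sequence
\[ H_i(\Sigma,\Tor_j^S(\Qp,E)\otimes C)\Longrightarrow H_{i+j}(G,\cE\otimes C), \]
natural and additive in $\cE$ and in $C$. By the choice of $f$, the map induced by $f_c$ on this page is
\[ \alpha\otimes a+c\,\beta\otimes b\colon h_*(E')\otimes H_*(\Sigma,B')\to h_*(E)\otimes H_*(\Sigma,B[1]). \]
So $f_0$ is bijective on this page, and $f_0^{-1}f_c=1+c\pi$ for an idempotent $\pi$ of rank one. Hence each $f_c$ is bijective on $H_*(G,-)$. Alternating determinants are unchanged on passing to homology, so that of $f_0^{-1}f_{p-1}$ is $p^{\pm1}$.

The class $f_c$ defines an extension
\[ 0\to\cE\otimes B\to M_c\to\cE'\otimes B'\to0, \]
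and $\cone f_c\cong M_c[1]$. By Lemma \ref{cones}, $\chi(G,M_0)$ and $\chi(G,M_{p-1})$ are well-defined and differ by a factor $p^{\pm1}$. Finally, $A$ acts unipotently on $\cE$ and $\cE'$. So each $M_c$ has a finite filtration whose factors are inflated from torsion $\Lambda$-modules, and $d_G(M_c)\leqslant3$.
\end{proof}

\section{Failure of the converse}

Let $G=H\rtimes\Gamma$ be as in Theorem C, with $\gamma$ generating $\Gamma$, and put $A=H/Z\cong\Zp^2$. The eigenvalues $\omega^{\pm1}$ of $\gamma$ on $A$ are conjugate in a quadratic extension $F$ of $\Qp$, and are not roots of unity. So $G$ is not virtually nilpotent. An element of $\Qp$ whose norm from $F$ is $1$ equals $\pm1$, so every open subgroup of $\Gamma$ acts irreducibly on $A\otimes\Qp$.

\subsection{Modules of dimension one in characteristic $p$}\label{rigid}
We need a case of Chai's rigidity theorem \cite{Chai}. Suppose that a compact open subgroup of a $\Qp$-torus acts on a formal torus over $\overline{\mathbb F}_p$, through an algebraic representation with no trivial constituent. Then every stable, reduced and irreducible closed formal subscheme is a formal subtorus.

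\begin{lem} The augmentation ideal $I$ of $\Fp A$ acts nilpotently on every $\Fp(G/Z)$-module $B$ of dimension at most $1$.
\end{lem}

\begin{proof} By Lemma \ref{can}(1), some $B'=I^kB$ has $B'/IB'$ finite. Then $B'$ is finitely generated over $\Fp A$, and by Lemma \ref{can}(3) its support in the formal torus $\operatorname{Spf}\Fp A$ has dimension at most $1$. A one-dimensional component of this support over $\overline{\mathbb F}_p$ would be stable under an open subgroup of $\Gamma$. That subgroup acts through an open subgroup of the norm one torus of $F$, so the component would be a formal subtorus. This contradicts irreducibility. Hence $B'$ is finite.
\end{proof}

\subsection{Pseudo-null modules}\label{osc}

\begin{proof}[Proof of Theorem C]
By (\ref{Ak}) it is enough to treat Akashi series. Let $z$ generate $Z$, and put $u=z-1$, a central element of $\Zp G$. The groups $H$ and $A$ are nilpotent. So by \cite[\S3.3]{W}, their Akashi series are well-defined as soon as the coinvariants are $\Zp\Gamma$-torsion, and this property passes to subquotients. Hochschild--Serre therefore gives
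\[ Ak_H(M)=Ak_A(M/uM)\big/Ak_A(M^Z). \]
In particular, subquotients of $M$ killed by $u$ have trivial Akashi series. So we may suppose that $u$ acts injectively on $M$. Then $M/uM$ has dimension at most $2$. We shall show that it is killed by a power of $p$. Theorem \ref{Ak}, applied to the three-dimensional torsion-free group $G/Z$, will then finish the proof.

Let $M_2$ be the largest $p$-torsion-free quotient of $M/u^2M$. Then $M_2/pM_2$ has dimension at most $1$. By Lemma \ref{rigid}, the augmentation ideal of $\Fp H$ acts nilpotently on it. So $M_2$ is finitely generated over $\Zp\Gamma$, and an open subgroup of $H$ acts trivially on $M_2/p^2M_2$. Taking logarithms gives a $\Gamma$-equivariant action of the Lie algebra of $H$ on $L=F\otimes M_2$. In it, $\log z$ acts as $u$. Over $F$ we may thus choose operators $x$ and $y$ on $L$, commuting with $u$, such that
\[ xy-yx=u,\qquad\gamma x\gamma^{-1}=\omega x,\qquad\gamma y\gamma^{-1}=\omega^{-1}y. \]
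The kernel and image of $u$ on $L$ coincide.

Let $\mathcal Q$ be the field of fractions of $R=F\otimes\Zp\Gamma$. We have $|\omega-1|_p<1$ because $\Gamma$ is pro-$p$, so $\gamma\mapsto\omega\gamma$ defines an automorphism $\sigma$ of $R$ and of $\mathcal Q$. The module $\mathcal Q\otimes_RL$ is free over $\mathcal Q[u]/(u^2)$, of finite rank $\nu$ say. On it, $x$ is $\sigma^{-1}$-semilinear and $y$ is $\sigma$-semilinear. If their matrices are $X$ and $Y$, then $xy$ and $yx$ are linear, with matrices $X\sigma^{-1}(Y)$ and $Y\sigma(X)$. So $\tr(yx)=\sigma(\tr(xy))$. The coefficient $\phi\in\mathcal Q$ of $u$ in $\tr(xy)$ therefore satisfies
\[ \phi-\sigma(\phi)=\nu. \]

Regard $\phi$ as a meromorphic function on the disc $|w-1|_p<1$. Its poles form a finite set stable under multiplication by $\omega$, so there are none. By Weierstrass preparation, $\phi$ lies in $R$ and is bounded. The analytic function $\phi(w)+\nu\log w/\log\omega$ takes the same value at all powers of $\omega$. These form an infinite subset of a closed subdisc, so the function is constant. Since $\log w$ is unbounded, $\nu=0$.

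Thus $L$ is a torsion $R$-module, and so is finite dimensional over $F$. It is free over $F[u]/(u^2)$. Taking the trace of $xy-yx=u$ over this ring shows that its rank is zero. Hence $(M/u^2M)[1/p]=0$, as required.
\end{proof}

\begin{rmks}\hfill
\begin{enumerate}
\item The bound in Theorem A is sharp for every $G=A\rtimes\Gamma$ with $A\cong\Zp^n$. Let $A_1$ be the intersection of $A$ with the $\gamma$-stable complement to $A^0(\gamma)$ in $A\otimes\Qp$. Let $M=\Zp(A/A_1)$, with $\Gamma$ acting by conjugation. Then $d_G(M)=\dim A^0(\gamma)+1=r(G)$ and $H_i(A,M)=\bigwedge^iA_1$. The alternating trace of $\gamma$ on these groups is $\det(1-\gamma\,|\,A_1)\neq0$, so $Ak_A(M)\neq1$. The bound is not sharp for every group, since the groups of Theorem C have $r(G)=2$.
\item Theorem A becomes false if one assumes only that $Ak_H(M)$ is well-defined. Let $H$ be a group from Theorem B(1), and induce the module found there to $G=H\times\Gamma$. The result has dimension at most $2$, and by Shapiro's lemma it has the same non-trivial Euler characteristic. But $r(G)$ can be arbitrarily large.
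\item We have not decided the conjectures for arbitrary modules over uniform groups with semisimple Lie algebra. Nor have we classified the groups for which all pseudo-null modules have trivial Euler characteristic.
\end{enumerate}
\end{rmks}

\begin{thebibliography}{99}
\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Ring-theoretic properties of Iwasawa algebras: a survey}, Doc. Math., Extra Volume Coates (2006), 7--33.
\bibitem{AW} K. Ardakov and S. Wadsley, \emph{$K_0$ and the dimension filtration for $p$-torsion Iwasawa modules}, Proc. London Math. Soc. 97 (2008), 31--59.
\bibitem{Chai} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. 12 (2008), 193--202.
\bibitem{CFKSV} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The $GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005), 163--208.
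\bibitem{CSS} J. Coates, P. Schneider and R. Sujatha, \emph{Links between cyclotomic and $GL_2$ Iwasawa theory}, Doc. Math., Extra Volume Kato (2003), 187--215.
\bibitem{JS} S. Jha and S. Shekhar, \emph{Non-commutative twisted Euler characteristic}, M\"unster J. Math. 11 (2018), 1--12.
\bibitem{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{Lev} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.
\bibitem{LvO} H. Li and F. Van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.
\bibitem{Lim} M. F. Lim, \emph{On the homology of Iwasawa cohomology groups}, arXiv:1401.8057.
\bibitem{SV} P. Schneider and O. Venjakob, \emph{On the codimension of modules over skew power series rings with applications to Iwasawa algebras}, J. Pure Appl. Algebra 204 (2006), 349--367.
\bibitem{Ser} J.-P. Serre, \emph{La distribution d'Euler--Poincar\'e d'un groupe profini}, in Galois representations in arithmetic algebraic geometry, Cambridge University Press, 1998.
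\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{Tot} B. Totaro, \emph{Euler characteristics for $p$-adic Lie groups}, Publ. Math. IH\'ES 90 (1999), 169--225.
\bibitem{Ven} O. Venjakob, \emph{On the structure theory of the Iwasawa algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002), 271--311.
\bibitem{W} S. Wadsley, \emph{Euler characteristics, Akashi series and compact $p$-adic Lie groups}, arXiv:0909.3763.
\bibitem{Zer} S. L. Zerbes, \emph{Akashi series of Selmer groups}, arXiv:1005.0394.
\end{thebibliography}

\end{document}
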